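\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}

\title{Carousel quivers are totally proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Neville proved that mutation-acyclic quivers are totally proper. We extend this theorem to carousel quivers, which are assembled from arbitrary acyclic quivers and may contain any number of mutation-cyclic triangles. The result also holds for skew-symmetrizable matrices. It has a converse: a totally proper quiver that cannot be reduced to a mutation-acyclic oriented triangle is a carousel quiver. Finally, we show that deciding total properness in general is coNP-hard.
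\end{abstract}

\maketitle

\section{Introduction}

Few quantities are known to be preserved by quiver mutation. S.~Fomin and S.~Neville \cite{FN} found new ones by arranging the vertices of a quiver in a \emph{cyclic order}. Their invariants include the integral congruence class of the \emph{unipotent companion} and the \emph{Alexander polynomial}. These are preserved by mutations at \emph{proper} vertices, where the arrows are compatible with the order. A quiver is \emph{totally proper} if it can be ordered so that every sequence of mutations is proper. The invariants are then constant on its whole mutation class.

Total properness concerns infinitely many mutation sequences, so one would like to recognize it from a single quiver. Neville \cite{N} proved that acyclicity suffices, as conjectured in \cite{FN}. Neville and H.~Thomas \cite{NT} extended this to skew-symmetrizable matrices. Other known examples \cite{FN,NT} include quivers with at most three vertices, certain mutation-finite quivers, and classes all of whose members are complete and vortex-free.

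In this paper we allow oriented cycles. Recall that an oriented triangle with weights (multiplicities) $a,b,c$ is \emph{mutation-cyclic}, that is, not mutation-acyclic, exactly when
\begin{equation}\label{eq:markov}
a,b,c\ge2\quad\text{and}\quad a^2+b^2+c^2-abc\le4.
\end{equation}
See \cite{BBH}, and \cite{FT} for real weights.

\begin{definition}\label{def:carousel}
A \emph{carousel} in a quiver $Q$ is a partition of the vertices into \emph{sides} $V_p$, indexed by $p\in\ZZ/(2r+1)$ for some $r\ge1$, together with nonempty sets $S_p\subseteq V_p$ of \emph{active} vertices, such that the arrows between different sides are precisely
\[
x\to y\qquad(x\in S_p,\ y\in S_{p+1}\cup\dots\cup S_{p+r}),
\]
each with some positive weight. These are the \emph{arrows of the carousel}. We call $Q$ a \emph{carousel quiver} if
\begin{enumerate}[label=(C\arabic*)]
\item $Q$ becomes acyclic on deleting the arrows of some family of carousels, no two of which share an arrow, and
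\item every oriented triangle in $Q$ is mutation-cyclic.
\end{enumerate}
\end{definition}

The empty family gives the acyclic quivers. Gluing two carousel quivers at a vertex gives another one. So does taking any three acyclic quivers, choosing a nonempty set of vertices in each, and joining these sets cyclically by all possible double arrows. Our main result is the following.

\begin{theorem}\label{thm:main}
Every quiver mutation equivalent to a carousel quiver is totally proper. The same holds for skew-symmetrizable matrices, with the weights of Definition~\ref{def:weights}.
\end{theorem}

Subquivers of mutation-acyclic quivers are mutation-acyclic \cite{BMR}. Hence a carousel quiver with an oriented cycle is never covered by Neville's theorem.

Definition~\ref{def:carousel} is explained by a converse. A \emph{reduction} of $Q$ is a quiver obtained by repeatedly deleting a vertex, or mutating at a vertex and then deleting it. A quiver is acyclic exactly when no reduction of it is an oriented triangle. If we forbid only the mutation-acyclic oriented triangles, then Theorem~\ref{thm:main} finds all the totally proper quivers.

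\begin{theorem}\label{thm:converse}
A quiver is a carousel quiver if and only if it is totally proper and none of its reductions is a mutation-acyclic oriented triangle.
\end{theorem}

Ideally one would have an efficient test for total properness of an arbitrary quiver. There is none unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether a quiver, with weights written in binary, is totally proper. This remains true for quivers that have a proper cyclic ordering and whose only chordless oriented cycles are two mutation-cyclic triangles.
\end{theorem}

We do not classify all totally proper quivers (see Remark~\ref{rem:limits}), and we leave open whether total properness is decidable.

To prove Theorem~\ref{thm:main}, we reverse some arrows of $Q$ to obtain an acyclic quiver $H$. We then compare the mutations of $Q$ and $H$ on a part of the exchange graph of $H$, using a second reflection representation of its Weyl group. Such representations were attached to non-acyclic quivers in \cite{FT,LLM}. As in \cite{NT}, we rely on the description of $c$-vectors by D.~Speyer and H.~Thomas \cite{ST}. Our induction over perpendicular categories is modeled on Schofield induction (cf.\ \cite{Sch}). The use of subset sums in Theorem~\ref{thm:hard} follows D.~Soukup \cite{So}.

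\subsection*{Overview of the paper}
Sections~\ref{sec:quivers} and~\ref{sec:coq} collect background on acyclic quivers and on cyclic orderings. Section~\ref{sec:tech} introduces twisted roots and centered clusters. In Section~\ref{sec:proof} we prove the comparison result, Theorem~\ref{thm:compare}, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}. Section~\ref{sec:apps} contains corollaries, examples, and the proof of Theorem~\ref{thm:hard}.

\section{Quivers, mutation, and rigid sets}\label{sec:quivers}

\begin{definition}\label{def:weights}
Let $\hat B$ be an integer matrix indexed by an $n$-element set $V$, with $D\hat B$ skew-symmetric for some $D=\operatorname{diag}(d_i)$, $d_i\in\ZZ_{>0}$. We replace $\hat B$ by the real skew-symmetric matrix $B=(b_{ij})=D^{1/2}\hat BD^{-1/2}$, which has the same signs. This replacement commutes with mutation \cite[\S8]{FZ}. We call $B$ a \emph{quiver}, and an \emph{ordinary} quiver if $B=\hat B$.

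There is an arrow $i\to j$ of \emph{weight} $b_{ij}$ whenever $b_{ij}>0$. It is \emph{heavy} if $b_{ij}\ge2$. We write $\In(k)$ and $\Out(k)$ for the sets of in- and out-neighbors of $k$. The \emph{mutation} $\mu_k$ adds $b_{ik}b_{kj}$ to $b_{ij}=-b_{ji}$ for each path $i\to k\to j$, and reverses the arrows at $k$. Subquivers are always full.
\end{definition}

\begin{definition}
An oriented triangle is \emph{safe at} its vertex $z$ if its arrows are heavy, and it stays an oriented triangle with heavy arrows along every mutation sequence that starts at $z$ and has no two consecutive entries equal. Each mutation in such a sequence reverses all three arrows.
\end{definition}

By \eqref{eq:markov}, a mutation-cyclic triangle is safe at every vertex. We also need the basic computation behind M.~Warkentin's forks \cite{W}.

\begin{lemma}\label{lem:safe}
An oriented triangle with weights $a,b\ge2$ at $z$ and third weight $c$, where $2\le c\le\max(a,b)$, is safe at $z$.
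\end{lemma}

\begin{proof}
Mutation at $z$ replaces $c$ by $ab-c\ge\max(a,b)$. The new triangle satisfies the hypothesis at both other vertices.
\end{proof}

Now fix an acyclic quiver $H$, and put $[x]_+=\max(x,0)$. On $\RR^V$ define
\[
\langle x,y\rangle=\sum_ix_iy_i-\sum_{i,j}[b_{ij}]_+x_iy_j,\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle.
\]
When $(\beta,\beta)=2$, let $s_\beta(x)=x-(\beta,x)\beta$. The reflections $s_i=s_{e_i}$ generate a Coxeter group $W$ with \emph{roots} $\Phi=\{ue_i: u\in W,\ i\in V\}$. The root $ue_i$ is positive if $\ell(us_i)>\ell(u)$ and negative otherwise \cite[Ch.~4]{BB}.

Let $\Lambda$ be the tensor algebra of a species for $H$ over a finite field $\FF$. If $H$ is ordinary, we may take the path algebra. For a finite-dimensional module $X$, put $[X]=(d_i^{-1/2}\dim_\FF X_i)_{i\in V}$. Then
\[
\langle[X],[Y]\rangle=\dim_\FF\Hom(X,Y)-\dim_\FF\Ext^1(X,Y).
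\]
We call $X$ \emph{exceptional} if it is indecomposable and $\Ext^1(X,X)=0$. In that case one positive multiple of $[X]$ lies in $\Phi$, and we call it the \emph{root of} $X$.

\begin{definition}
A \emph{rigid set} $U$ is a set of exceptional modules and \emph{shifts} $P_a[1]$ $(a\in V)$ such that $\Ext^1$ vanishes between any two of its modules, and its modules vanish at $a$ whenever $P_a[1]\in U$. Here $P_a$ is the indecomposable projective at $a$, and $[P_a[1]]=-[P_a]$. A \emph{cluster} is a rigid set with $n$ elements. The \emph{support} of $U$ is the set of vertices where some module of $U$ is nonzero, and $U$ is \emph{sincere} if its support is $V$.

Among the modules vanishing at every $a$ with $P_a[1]\in U$, let $U^\perp$ consist of those $Z$ with $\Hom(N,Z)=\Ext^1(N,Z)=0$ for all modules $N\in U$. Among the same modules, let $\mathcal A_U$ consist of those $N$ for which these groups vanish for all $Z\in U^\perp$.
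\end{definition}

We use the following facts, valid for all finite-dimensional hereditary algebras.

\begin{enumerate}[label=(F\arabic*)]
\item \cite{Hu} A rigid set with $n-1$ elements lies in exactly two clusters, which are said to differ by an \emph{exchange}. The clusters containing a given rigid set are connected by exchanges. A cluster contains $P_a[1]$ for every $a$ outside its support.
\item \cite[\S2]{AIR} Every rigid set $U$ lies in a cluster $\overline U$ whose modules are quotients of direct sums of modules in $U$. In particular, $\overline U$ has the same support as $U$.
\item \cite{GL,Sch,Ri} Suppose $U$ contains $m$ modules. Then $U^\perp$ and $\mathcal A_U$ are closed under kernels, cokernels and extensions. They are module categories of hereditary algebras with $n-|U|$ and $m$ simple objects, respectively. Replacing the modules of $U$ by any rigid set of $m$ modules in $\mathcal A_U$ does not change $U^\perp$. Let $\Delta_U$ be the set of roots of the simple objects of $U^\perp$. The root of any exceptional module in $U^\perp$ lies in the root system generated by $\Delta_U$.
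\end{enumerate}

Let $\mathbb T_n$ be the $n$-regular tree with edges labeled by $V$ and base point $t_0$. Starting from $H_{t_0}=H$ and $M_{i;t_0}=P_i[1]$, mutations and exchanges assign to each $t$ a quiver $H_t=(b_{ij;t})$ and a cluster $M_t=\{M_{i;t}\}$. We write $c_i=c_{i;t}$ for the $c$-vectors, rescaled by conjugating the $C$-matrix by $D^{1/2}$, so that $c_{i;t_0}=e_i$.

\begin{enumerate}[label=(F\arabic*),start=4]
\item \cite{ST,IOTW} Up to sign, $c_j$ is the root of the simple object of $(M_t\setminus\{M_{j;t}\})^\perp$. The number $\langle[M_{i;t}],c_j\rangle$ is zero for $i\ne j$ and negative for $i=j$. We have $b_{ij;t}=\langle c_j,c_i\rangle-\langle c_i,c_j\rangle$. If $c_k$ has sign $\eps=\pm1$, then mutation at $k$ replaces $c_k$ by $-c_k$ and each other $c_j$ by $c_j+[\eps b_{kj;t}]_+c_k$.
\item \cite{ST} There is a linear order on $V$ such that $\langle c_j,c_i\rangle=0$ whenever $i<j$. We call such an order \emph{adapted to} $t$.
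\end{enumerate}

In particular, the cluster $M_t$ determines $H_t$ and the $c$-vectors up to relabeling.

\begin{lemma}\label{lem:simples}
If $M_t=\overline U$ is as in \textup{(F2)}, then $\Delta_U=\{c_j:M_{j;t}\notin U\}$.
\end{lemma}

\begin{proof}
Let $Z\in U^\perp$. Then $\langle[N],[Z]\rangle\le0$ for all $N\in\overline U$, with equality for $N\in U$. By (F4), $[Z]$ is a nonnegative combination of the listed vectors. Each of these is, up to sign, the root of a module in $U^\perp$. So the signs are positive, and the listed vectors span the extreme rays of the cone generated by the classes $[Z]$. These rays are also spanned by $\Delta_U$.
\end{proof}

The next observation goes back to D.~Happel and L.~Unger \cite{HU}.

\begin{lemma}\label{lem:walk}
Over a nonzero hereditary algebra, any cluster consisting of modules can be turned, by exchanges that each retain a sincere subset, into a cluster of modules $U'\cup\{N\}$ with $U'$ not sincere.
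\end{lemma}

\begin{proof}
Follow a sequence of exchanges toward the cluster of shifts, and stop just before the first shift appears. Each earlier exchange retains a sincere set, since otherwise a shift would give this set a third completion.
\end{proof}

\section{Cyclically ordered quivers}\label{sec:coq}

\begin{definition}[\cite{FN}]
A \emph{cyclically ordered quiver} (COQ) is a quiver with a cyclic order on its vertices. Linear orders are regarded as cyclic ones by closing them up. A \emph{wiggle} swaps two consecutive vertices that are not joined by an arrow. A vertex $k$ is \emph{proper} if $i,k,j$ occur in this cyclic order for every path $i\to k\to j$. The \emph{proper mutation} at such a vertex applies $\mu_k$ and moves $k$ forward past its former out-neighbors, but past none of its former in-neighbors.

A COQ is \emph{proper} if each vertex can be made proper by wiggles. It is \emph{totally proper} if it stays proper under all sequences of wiggles and proper mutations. A quiver is \emph{totally proper} if this holds for some cyclic order.
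\end{definition}

Given a linear order, call an arrow $i\to j$ \emph{descending} if $i>j$. The \emph{winding number} of a cycle in the underlying graph is the number of descending arrows it traverses forward, minus the number it traverses backward. A \emph{vortex} is an oriented triangle together with a source or sink adjacent to all three of its vertices. We need the following facts from \cite{FN}; see \cite{NT} for the skew-symmetrizable case.
\begin{itemize}
\item Two orders on a quiver are related by wiggles if and only if they give the same winding numbers.
\item Proper mutation is well defined on wiggle classes.
\item Subquivers of totally proper quivers are totally proper.
\item A vortex has no proper ordering.
\end{itemize}

\begin{definition}
Let $\gamma=(\gamma_i)$ be a family of vectors with $(\gamma_i,\gamma_i)=2$ for some symmetric bilinear form, and let $<$ be a linear order on the indices. Define the ordered quiver $Q(\gamma,<)$ by $b_{ij}=-(\gamma_i,\gamma_j)$ for $i<j$.

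A \emph{window} of sign $\eps$ at $k$ is a possibly empty interval $J$, directly after $k$ if $\eps=1$ and directly before $k$ if $\eps=-1$, such that $\eps b_{kj}\ge0$ for $j\in J$ and $\eps b_{kj}\le0$ for $j\notin J$.
\end{definition}

The next lemma is the description of proper mutation by braid moves from \cite{FN}.

\begin{lemma}\label{lem:window}
Let $J$ be a window at $k$. Obtain $\gamma'$ from $\gamma$ by applying $s_{\gamma_k}$ to the vectors indexed by $J\cup\{k\}$, and obtain $<'$ by moving $k$ across $J$. Then $k$ is proper in $Q(\gamma,<)$, and the proper mutation at $k$ is $Q(\gamma',<')$.
\end{lemma}

\begin{proof}
Properness and the new position of $k$ are immediate. Reversing the order reverses all arrows, so we may take $\eps=1$. Then $\gamma'_j=\gamma_j+b_{kj}\gamma_k$ for $j\in J$. The entries in row $k$ change sign. Entries with both indices in $J$, or both outside $J\cup\{k\}$, are unchanged. If $i\notin J\cup\{k\}$ and $j\in J$, then $i$ precedes both $k$ and $j$ or follows both. So $b'_{ij}=b_{ij}+b_{ik}b_{kj}$, where $b_{ik},b_{kj}\ge0$. This is the mutation rule.
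\end{proof}

By (F4), an order is adapted to $t$ exactly when $H_t=Q(c,<)$. Any two adapted orders agree on pairs of vertices adjacent in $H_t$. We use the theorem of \cite{N,NT} in the following form, and include a proof.

\begin{lemma}\label{lem:adapted}
Let $t,t'$ be joined by an edge labeled $k$, and let $\eps$ be the sign of $c_{k;t}$. Some order adapted to $t$ has a window of sign $\eps$ at $k$. Lemma~\ref{lem:window} then produces the $c$-vectors at $t'$ and an order adapted to $t'$.
\end{lemma}

\begin{proof}
We take $\eps=1$; the other case follows by transposing the form. For $i\ne j$, write $i\rightsquigarrow j$ if $\langle c_i,c_j\rangle\ne0$. By (F5) this relation has no cycles, and its linear extensions are the adapted orders. If $j\in\Out(k)$, then $c_j+b_{kj;t}c_k$ is a root. This forces $(c_j,c_k)=-b_{kj;t}$, so $k\rightsquigarrow j$.

Let $I=\{i\in\In(k):k\rightsquigarrow i\}$. Suppose there is a path $i\rightsquigarrow\dots\rightsquigarrow j$ from $I$ whose last vertex, and no other, lies in $\Out(k)$. Every vertex $x$ on it has $\langle c_x,c_k\rangle=0$. Hence $k\rightsquigarrow i\rightsquigarrow\dots\rightsquigarrow j$ is still a path at $t'$. But $\langle c_{j;t'},c_{k;t'}\rangle=-b_{kj;t}\ne0$, which closes a cycle at $t'$, a contradiction.

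So some adapted order puts all of $\Out(k)$ before all of $I$. The vertices after $k$, up to the last element of $\Out(k)$, form a window. The final assertion follows from (F4).
\end{proof}

\section{Technical lemmas}\label{sec:tech}

Choosing one side of a carousel as its center leads to the following structure.

\begin{definition}\label{def:gate}
A \emph{gate} in a quiver $Q$ is a partition $V=V_-\sqcup V_0\sqcup V_+$ with subsets $S_\pm\subseteq V_\pm$ and $\varnothing\ne S_0\subseteq V_0$ such that:
\begin{itemize}
\item every arrow between different parts has both ends in $T=S_-\cup S_0\cup S_+$;
\item each $z\in S_0$ has a heavy arrow from every $w\in S_-$ and a heavy arrow to every $v\in S_+$;
\item whenever $v\to w$ with $v\in S_+$ and $w\in S_-$, the triangle on $w,z,v$ is safe at $z$ for every $z\in S_0$.
\end{itemize}
The arrows between different parts are the \emph{arrows of the gate}, and those from $S_+$ to $S_-$ are its \emph{cut arrows}. We refer to a gate by its set $T$. A \emph{gate system} is a family of gates, no two sharing an arrow, such that reversing all cut arrows turns $Q$ into an acyclic quiver $H$.
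\end{definition}

Fix a gate system, and apply Section~\ref{sec:quivers} to $H$. Define a second symmetric form on $\RR^V$ by
\[
\{e_i,e_j\}=\begin{cases}-(e_i,e_j)&\text{if $i,j$ are the ends of a cut arrow,}\\ \phantom{-}(e_i,e_j)&\text{otherwise.}\end{cases}
\]
Cut arrows are heavy. So whenever $s_is_j$ has finite order, the two forms agree and are positive definite on the span of $e_i,e_j$. The $\{\,,\}$-reflections in the $e_i$ therefore satisfy the Coxeter relations. They define a \emph{twisted action} $u\mapsto\tilde u$ of $W$.

\begin{lemma}\label{lem:twist}
The rule $\beta=ue_i\mapsto\tilde\beta=\tilde ue_i$ is well defined on $\Phi$. In the twisted action, $s_\beta$ acts as the $\{\,,\}$-reflection in $\tilde\beta$.
\end{lemma}

\begin{proof}
We show by induction on $\ell(u)$ that $ue_i=e_j$ implies $\tilde ue_i=e_j$. If $u\ne1$, choose $l$ with $\ell(us_l)<\ell(u)$; then $l\ne i$. Write $u=u'u''$, where $1\ne u''\in\langle s_i,s_l\rangle$ and $u'$ is shortest in its coset. The roots $u'e_i,u'e_l$ are positive and independent, and $e_j$ is a nonnegative combination of them. So $e_j$ is one of them, and $u''e_i\in\{e_i,e_l\}$. This cannot happen in an infinite dihedral group. Hence the two forms agree on the span of $e_i,e_l$, and $\tilde u''e_i=u''e_i$. Now apply induction to $u'$. The second claim follows by conjugation.
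\end{proof}

\begin{definition}
A pair of roots $\beta,\gamma$ is \emph{good} if the numbers $(\beta,\gamma)$ and $\{\tilde\beta,\tilde\gamma\}$ are equal, or are both at least $2$, or are both at most $-2$.
\end{definition}

\begin{example}
Let $Q$ be the triangle $w\to z\to v\to w$ with all weights $2$, and let $S_0=\{z\}$. The pair $e_w,e_v$ is not good. After mutation at $z$, the corresponding $c$-vectors $e_w$ and $e_v+2e_z$ form a good pair. Their two products are $-6$ and $-2$, and the arrow $w\to v$ has weight $6$ in $\mu_z(H)$ and weight $2$ in $\mu_z(Q)$.
\end{example}

\begin{lemma}\label{lem:good}
Let $U$ be a rigid set. If all pairs in $\Delta_U$ are good, then so are all pairs in the root system generated by $\Delta_U$.
\end{lemma}

\begin{proof}
Both actions of $W$ are conjugate to actions by integer matrices. Taking the trace of $s_\beta s_\gamma$ shows that $(\beta,\gamma)^2$ and $\{\tilde\beta,\tilde\gamma\}^2$ are always integers.

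The Gram matrix of $\Delta_U$ has nonpositive off-diagonal entries. By hypothesis, it and the twisted Gram matrix define two geometric representations, on $\RR^{\Delta_U}$, of the same Coxeter group. We may compute the two products in these representations. Both are faithful, and in both the sign of a root is given by the same length criterion \cite[\S4.2]{BB}.

Let $\beta\ne\pm\gamma$. In either representation, the square of their product is $0,1,2,3$, or at least $4$, according as $s_\beta s_\gamma$ has order $2,3,4,6$, or $\infty$. It remains to compare signs. We may assume that $\beta\in\Delta_U$ and that $\gamma$ is positive. In either representation, the product is then positive exactly when the root $s_\gamma\beta$ is negative.
\end{proof}

We next single out the clusters on which $Q$ and $H$ will behave alike.

\begin{definition}
For a rigid set $U$, let $[U]$ be the sum of $[N]$ over the modules $N\in U$. We say that $U$ \emph{misses} a gate $T$ if its support is disjoint from $T$, and \emph{meets} $T$ otherwise. It is \emph{centered at} $T$ if it misses $T$, or if the maximum of $[U]$ on $T$ is attained only in $S_0$. It is \emph{centered} if it is centered at every gate.
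\end{definition}

\begin{lemma}\label{lem:dominance}
Suppose $U\cup U'$ is rigid. If $U$ meets $T$ and is centered at $T$, then $U'$ is centered at $T$. In particular, subsets of centered sets are centered.
\end{lemma}

\begin{proof}
Suppose not. Let $z\in S_0$ maximize $[U]$ on $T$, and let $x\in T\setminus S_0$ maximize $[U']$ on $T$. Let $(p,q)$ and $(p',q')$ be the coordinates of $[U]$ and $[U']$ at $(z,x)$. Then $p>q$, $q'\ge p'$, and $q'>0$. The arrow between $z$ and $x$ has some weight $b\ge2$.

The standard projective resolution shows that the vanishing of $\Ext^1$ survives restriction to a full subquiver. Restricting to $\{z,x\}$ and adding the Euler forms in both orders gives
\[
0\le2pp'+2qq'-b(pq'+qp')\le2(p-q)(p'-q').
\]
Thus $p'=q'$, and so $p'^2+q'^2-bp'q'\le0$. This is impossible for a nonzero module without self-extensions.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $t,t'$ be joined by an edge labeled $k$, with $M_t$ centered at $T$. Then $M_{t'}$ fails to be centered at $T$ if and only if $M_t$ misses $T$ and $M_{k;t}=P_a[1]$ for some $a\in T\setminus S_0$.
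\end{lemma}

\begin{proof}
Suppose $M_{t'}$ is not centered at $T$. By Lemma~\ref{lem:dominance}, $M_t\cap M_{t'}$ misses $T$. So $M_{k;t'}$ is nonzero at some $a\in T\setminus S_0$, and $P_a[1]$ is the other completion of $M_t\cap M_{t'}$. Conversely, under the stated conditions the support of $M_{t'}$ intersects $T$ in $\{a\}$.
\end{proof}

\begin{lemma}\label{lem:connected}
Every centered cluster $M$ is joined to $M_{t_0}$ by exchanges through centered clusters whose supports lie in that of $M$.
\end{lemma}

\begin{proof}
If the support of $M$ is nonempty, apply Lemma~\ref{lem:walk} to the subquiver on it, and then exchange $N$ for a shift. Each step removes a module, so by Lemma~\ref{lem:exit} all these clusters are centered. The support has become smaller, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:untouched}
Suppose $M_t$ misses $T$, and relabel so that $M_{a;t}=P_a[1]$ for $a\in T$. If $a,b\in T$ lie in different parts of the gate, then $\langle c_a,c_b\rangle=\langle e_a,e_b\rangle$ and $\{\tilde c_a,\tilde c_b\}=\{e_a,e_b\}$.
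\end{lemma}

\begin{proof}
By (F1), we may reach $M_t$ by mutations at vertices $k\notin T$. At each step $c_k$ vanishes on $T$ by (F4), and $c_a$ is either fixed or reflected in $c_k$. Hence $c_a=ue_a$ for a product $u$ of reflections $s_j$ with $j\notin T$.

Let $V_p$ be the part containing $a$. Among these reflections, those from other parts fix $e_a$ and commute with those from $V_p$, so we may drop them. Then $c_a$ and $\tilde c_a$ both lie in $e_a+\RR^{V_p\setminus T}$. The same applies to $b$, and the only arrow between the two supports joins $a$ to $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the gate system of Section~\ref{sec:tech}. For an order $<$ adapted to $t$, put
\[
\tilde H_t=Q(\tilde c,<),
\]
computed with the form $\{\,,\}$. Thus $\tilde H_{t_0}=Q$. Let $t,t'$ be joined by an edge labeled $k$, and use the orders of Lemma~\ref{lem:adapted}. Lemmas~\ref{lem:window} and~\ref{lem:twist} give the following principle.
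\begin{itemize}
\item[$(*)$] If row $k$ has the same signs in $\tilde H_t$ as in $H_t$, then the window for $H_t$ is a window for $\tilde H_t$, and $\tilde H_{t'}$ is the proper mutation of $\tilde H_t$ at $k$. The same holds for the subquivers on any set containing $k$.
\end{itemize}

Call a rigid set $U$ \emph{exposed} if it misses some gate having a cut arrow $v\to w$ with $P_v[1],P_w[1]\notin U$. Subsets of exposed sets are exposed. The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $U$ be a rigid set with $n-2$ elements that is centered and not exposed. Then the pair $\Delta_U$ is good.
\end{proposition}

\begin{proof}
Let $X,Y$ be the simple objects of $U^\perp$. We use induction on the length of the $\Lambda$-module $X\oplus Y$, and then on the number $m$ of modules in $U$. If $m=0$, then $\Delta_U=\{e_i,e_j\}$, where $i,j$ are not the ends of a cut arrow. This pair is good.

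Let $m>0$, and apply Lemma~\ref{lem:walk} to the modules of $U$ inside $\mathcal A_U$, keeping the shifts of $U$ fixed. By (F3), this preserves $U^\perp$. All sets of modules that are sincere in $\mathcal A_U$ have the same support in $V$. So each exchange yields a set that is not exposed, and that is centered by Lemma~\ref{lem:dominance}. We may therefore assume that $U=U'\cup\{N\}$, where $N$ is a module and the modules of $U'$ are not sincere in $\mathcal A_U$.

\smallskip
\emph{Case 1: $U'$ is not exposed.} Write $\overline{U'}=U'\cup\{N_1,N_2,N_3\}$ and $U_l=U'\cup\{N_l\}$. Each $U_l$ contains $U'$ and has the same support, so it is centered and not exposed. The cluster $\overline{U'}$ satisfies (F2) for each $U_l$ as well. By Lemma~\ref{lem:simples}, we can number the simple objects $Z_1,Z_2,Z_3$ of $(U')^\perp$ so that the simple objects of $U_l^\perp$ are the two other than $Z_l$.

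Suppose all three $Z_l$ occur as composition factors of $X\oplus Y$ in $(U')^\perp$. Then any two of them have smaller total length than $X\oplus Y$. By induction all pairs in $\Delta_{U'}$ are good, and Lemma~\ref{lem:good} applies.

Suppose instead that some $Z_l$ does not occur, so that $U^\perp\subseteq U_l^\perp$. If $N_l$ were a module, it would lie in $\mathcal A_U$. It is a quotient of a sum of modules of $U'$, so the $m$ modules of $U_l$ would form a cluster of $\mathcal A_U$ that is not sincere. This contradicts (F1). Hence $N_l$ is a shift, and $U_l$ contains only $m-1$ modules. Both simple objects of $U_l^\perp$ occur in $X\oplus Y$, because $[X],[Y]$ are independent. So $\Delta_{U_l}$ is good by induction, and Lemma~\ref{lem:good} applies again.

\smallskip
\emph{Case 2: $U'$ is exposed,} say at a gate $T$ with cut arrow $v\to w$. Since $U$ is not exposed, it meets $T$. Since it is centered, $N$ is nonzero at some $z\in S_0$. Thus
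\[
M^\circ=U'\cup\{P_w[1],P_z[1],P_v[1]\}
\]
is a cluster. It is the only cluster that contains $U'$ and misses $T$.

Take a shortest sequence of exchanges from $M^\circ$ to $\overline U$ through clusters containing $U'$. It is a nonempty sequence of mutations at three vertices, which we label $w,z,v$, with no two consecutive entries equal. The cluster $\overline U$ is centered at $T$ by Lemma~\ref{lem:dominance}. Applying Lemma~\ref{lem:exit} backward along the sequence shows that all its clusters are centered at $T$. By the same lemma, the first mutation is at $z$.

Now follow the subquivers of $H_t$ and $\tilde H_t$ on $\{w,z,v\}$. By Lemma~\ref{lem:untouched}, at $M^\circ$ they are the corresponding subquivers of $H$ and $Q$. Both contain $w\to z\to v$. The first has $w\to v$. The second has $v\to w$ and is safe at $z$. After $\mu_z$, both become the oriented triangle $w\to v\to z\to w$, and both are safe at $w$ and at $v$; for the first, use Lemma~\ref{lem:safe}. Each later mutation reverses both triangles. The three vertices stay pairwise adjacent, so all adapted orders agree on them, and $(*)$ applies at every step.

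At $\overline U$ the two triangles therefore have the same orientation and only heavy arrows. So all pairs among these three $c$-vectors are good. By Lemma~\ref{lem:simples}, one of these pairs is $\Delta_U$.
\end{proof}

\begin{theorem}\label{thm:compare}
Suppose $M_t$ is centered.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The quiver $\tilde H_t$ has the same underlying graph as $H_t$. Their orientations differ only on pairs $i,j$ with $\{M_{i;t},M_{j;t}\}=\{P_v[1],P_w[1]\}$, where $v\to w$ is a cut arrow of a gate missed by $M_t$.
\item The wiggle class of the COQ $\tilde H_t$ does not depend on the adapted order.
\item If $t'$ is joined to $t$ by an edge labeled $k$ and $M_{t'}$ is centered, then $k$ can be made proper in $\tilde H_t$ by wiggles, and the proper mutation at $k$ is $\tilde H_{t'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $i\ne j$, the set $U=M_t\setminus\{M_{i;t},M_{j;t}\}$ is centered. By (F3) and (F4), $c_i$ and $c_j$ lie in the root system generated by $\Delta_U$. If $U$ is not exposed, they form a good pair by Proposition~\ref{prop:key} and Lemma~\ref{lem:good}.

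Suppose $U$ is exposed at $T$ with cut arrow $v\to w$. Then $U\cup\{P_v[1],P_w[1]\}$ is a cluster missing $T$, so $U$ contains $P_z[1]$ for all $z\in S_0$. The centered cluster $M_t$ thus vanishes on $S_0$, and so it misses $T$. Hence $M_t=U\cup\{P_v[1],P_w[1]\}$. Lemma~\ref{lem:untouched} gives $\{\tilde c_i,\tilde c_j\}=-(c_i,c_j)\ne0$. This proves (a).

All adapted orders agree on adjacent vertices. So they give the same quiver and the same winding numbers, which proves (b). In (c), Lemma~\ref{lem:exit} shows that $k$ belongs to none of the exceptional pairs in (a), so $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat a carousel quiver $Q$. In each carousel of the family choose a side as its \emph{center}, and index the sides by $-r,\dots,r$ with the center at $0$. Merging the negative sides, and merging the positive sides, produces a gate. Indeed, an arrow from $S_p$ to $S_{p+i}$, where $1\le i\le r$, forms an oriented triangle with any vertex of $S_{p+r+1}$. So (C2) supplies both heaviness and safety.

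The cut arrows are exactly the carousel arrows that decrease the index of the side. Once they are reversed, no oriented cycle can use a carousel arrow. By (C1), we have a gate system.

We claim that the wiggle class of $\tilde H_{t_0}=Q$ does not depend on the centers. Its descending arrows are the cut arrows. Move the center of one carousel from $0$ to $1$. Then the arrows entering $V_{-r}$ stop being cut arrows, those leaving $V_{-r}$ become cut arrows, and nothing else changes. Every cycle enters $V_{-r}$ as often as it leaves, so all winding numbers are unchanged. Denote this wiggle class by $(Q,\sigma)$.

Let $\mathcal F$ be the set of wiggle classes $\tilde H_t$, up to relabeling, for all choices of centers and all centered $M_t$. It contains $(Q,\sigma)$. We show that every member of $\mathcal F$ can be properly mutated at every vertex $k$, with the result again in $\mathcal F$. Let $t'$ be the neighbor of $t$ in direction $k$. If $M_{t'}$ is centered, this is Theorem~\ref{thm:compare}(c).

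Otherwise $M_{k;t}=P_a[1]$ for some $a$, by Lemma~\ref{lem:exit}. Let $S$ be the support of $M_t$. By Lemma~\ref{lem:connected}, we may relabel so that $k=a$ and $t$ is reached from $t_0$ through centered clusters by mutations in $S$. In each carousel whose gate is missed by $M_t$ and in which $a$ is active, move the center to the side containing $a$.

This alters $H$ only along arrows with both ends outside $S$. So the modules along our path are unchanged, and the path is still centered. By Theorem~\ref{thm:compare}(c), the old and the new $\tilde H_t$ both arise from $(Q,\sigma)$ by the same sequence of proper mutations. They therefore coincide. For the new centers, $M_{t'}$ is centered by Lemma~\ref{lem:exit}, and Theorem~\ref{thm:compare}(c) finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

To \emph{eliminate} a vertex is to mutate at it and then delete it.

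\begin{lemma}\label{lem:eliminate}
Eliminating a vertex $z$ of a carousel quiver $Q$ gives a carousel quiver $Q'$.
\end{lemma}

\begin{proof}
The carousels in which $z$ is not active survive in $Q'$ with the same weights. Center each of the others at the side containing $z$. By (C2), $\mu_z$ reverses its cut arrows. Every new arrow runs from a side of index $\le0$ to a side of index $\ge0$. So no arrow of $Q'$ decreases the index.

Suppose an oriented cycle in $Q'$ avoids the arrows of the surviving carousels. Then it lies in a single side of every carousel of the family. If one of its arrows comes from a path $i\to z\to j$, then $z$ lies in that side too, since all arrows between two given sides point the same way. We obtain a closed oriented walk in $Q$ without carousel arrows, contrary to (C1). So $Q'$ satisfies (C1).

An oriented triangle in $Q'$ must now use an arrow of a surviving carousel. Its vertices then lie in three different sides, so it is a triangle of $Q$. This gives (C2).
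\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Deletions commute with eliminations. By Lemma~\ref{lem:eliminate}, every reduction of a carousel quiver is a subquiver of a carousel quiver. Together with Theorem~\ref{thm:main}, this proves one direction.

Now suppose that $Q$ is totally proper and has no mutation-acyclic oriented triangle as a reduction. Then (C2) holds. Both hypotheses pass to reductions, so the steps below also apply to all reductions of $Q$. We will use that an oriented triangle with weights $a\ge bc$, $b$, $c$ becomes acyclic after one mutation.

\smallskip
\emph{Step 1: every chordless oriented cycle is a triangle.} A longer one reduces to a $4$-cycle with consecutive weights $a,b,c,d$, where we may assume $ab\ge cd$. This reduces to the mutation-acyclic triangle with weights $ab,c,d$.

\smallskip
For an oriented triangle $Z$, let $T(Z)\supseteq Z$ be the set of vertices that form an oriented triangle with two vertices of $Z$.

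\smallskip
\emph{Step 2: no undirected path of length at least $2$ joins two vertices of $Z$ and has its interior outside $T(Z)$.} Take a shortest such path. Say it joins $1$ and $2$, where $Z$ is $1\to2\to3\to1$ with weights $a,b,c$. By minimality and the absence of vortices, the subquiver on $Z$ and the path has no further arrows. We restrict to this subquiver. By Step~1 and the definition of $T(Z)$, the path is not directed from $2$ to $1$.

If it is directed from $1$ to $2$, reduce it to $1\to x\to2$, with weights $p,q$. Eliminating $x$ or $3$ gives oriented triangles with weights $(a+pq,b,c)$ or $(bc-a,p,q)$, respectively. One of these is mutation-acyclic.

So the path has an interior sink or source. Eliminate the interior vertices that are neither. If more than one interior vertex remains, mutate at the first, eliminate the second, and repeat. After possibly one more mutation, we reach a totally proper quiver consisting of $Z$ and a source $x\to1,2$. The vertices $x,1,2$ are pairwise adjacent, so wiggles preserve their cyclic order. Properness at $1$ forces the order $(x,1,2)$. Mutation at $3$ keeps this order and reverses $1\to2$. Properness at $2$ then forces $(x,2,1)$, a contradiction.

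\smallskip
\emph{Step 3: if $Z=(1,2,3)$ and $Z'=(1',2,3)$ share the arrow $2\to3$, then $T(Z)=T(Z')$.} Suppose $x\in T(Z)\setminus T(Z')$. Then $x$ forms an oriented triangle $Z''$ with $1$ and one of $2,3$. The two cases are alike, so say $1\to x\to3$. By Step~2 for $Z'$, $x$ is adjacent to neither $1'$ nor $2$. Eliminating $1'$ reverses $2\to3$, keeps the directions of $3\to1\to2$, and does not affect $x$. Now the path $1\to2\leftarrow3$ contradicts Step~2 for $Z''$.

\smallskip
\emph{Step 4: construction of the carousels.} Sharing an arrow generates an equivalence relation on oriented triangles. Let $\mathcal Z$ be a class, and let $T$ be the common value of $T(Z)$ on it. Call two distinct vertices of $T$ \emph{linked} if they lie on a common triangle of $\mathcal Z$.

Suppose $x,y\in T$ are not linked and $(x,p,q)\in\mathcal Z$. Then $y$ must form an oriented triangle with $p$ and $q$. So $x$ and $y$ are linked to the same vertices, by arrows of the same directions. Hence being unlinked is an equivalence relation on $T$. Its classes form a tournament in which every arrow lies on an oriented triangle.

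Representatives of the classes span a complete subquiver with a proper cyclic order. In this subquiver $\Out(x)$ is an interval directly after $x$, and $\In(x)$ is the complementary interval. For the successor $x^+$ of $x$, it follows that $\Out(x)\setminus\{x^+\}\subseteq\Out(x^+)$. An oriented triangle on $x\to x^+$ supplies one more element of $\Out(x^+)$. So the out-degrees weakly increase around the circle, and all equal some $r$. The classes are thus joined like the sets $S_p$ of Definition~\ref{def:carousel}.

Delete the arrows of the triangles in $\mathcal Z$. If a path still joined two different classes, a shortest one would contradict Step~2. So we can group the connected components into sides $V_p\supseteq S_p$, and we obtain a carousel.

Different classes $\mathcal Z$ give carousels with no common arrow. An oriented cycle avoiding all their arrows would lie in one side of each. Its vertices would support a chordless oriented cycle, which by Step~1 is a triangle in some class $\mathcal Z$. This is impossible, so (C1) holds.
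\end{proof}

\section{Applications}\label{sec:apps}

In this section we state the results for ordinary quivers. The \emph{unipotent companion} of a linearly ordered quiver is the unipotent upper triangular matrix $U$ with $U^T-U=B$. Its \emph{Alexander polynomial} is $\det(tU-U^T)$. By \cite{FN}, wiggles, cyclic shifts and proper mutations preserve the integral congruence class of $U$, and a totally proper ordering is unique up to wiggles. Theorem~\ref{thm:main} and its proof give the following.

\begin{corollary}
The integral congruence class of the unipotent companion, taken in the totally proper ordering, is constant on the mutation class of a carousel quiver $Q$. For $Q$ itself, it may be computed from any linear order whose descending arrows are the cut arrows for some choice of centers.
\end{corollary}

\begin{example}
Attach two leaves, by arrows of weight $1$, to the oriented triangle with weights $2,2,2$. The result is a carousel quiver with Alexander polynomial
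\[
(t-1)^5+6t(t-1)^3+d\,t^2(t-1).
\]
Here $d=8$ if the leaves are attached at the same vertex, and $d=9$ otherwise. So these two quivers are not mutation equivalent.
\end{example}

\begin{example}
Condition (C2) cannot be dropped. Take $1\to2\to3\to1$ with leaves $3\to4$ and $3\to5$, where $1\to2$ has weight $2$ and all other weights are $1$. This satisfies (C1). Mutating at $3$ and then at $4$ gives the cycle $3\to4\to2\to5\to3$ together with $1\to2$ and $1\to3$.

This quiver has three chordless cycles, exactly one of which is oriented, and each edge lies on two of them. So no set of edges meets the oriented one an odd number of times and the other two an even number of times. In other words, there is no admissible quasi-Cartan companion. By \cite[\S16]{FN}, the quiver is not totally proper.
\end{example}

A quiver is \emph{complete} if any two vertices are adjacent. Vortex-free tournaments are also called locally transitive. Each of them is either transitive or a carousel with all vertices active and all sides transitive \cite{Br}. There are $2^{n-1}(n-1)!$ of them on $n$ labeled vertices \cite{BC}.

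\begin{corollary}\label{cor:complete}
A complete quiver whose oriented triangles all satisfy \eqref{eq:markov} is totally proper if and only if it contains no vortex.
\end{corollary}

\begin{corollary}
Fix $n$. Among the totally proper quivers on $n$ labeled vertices with weights at most $N$, the proportion of carousel quivers tends to $1$ as $N\to\infty$. The proportion of mutation-acyclic quivers tends to $n/2^{n-1}$.
\end{corollary}

\begin{proof}
Almost all quivers with weights at most $N$ are complete with all weights at least $2N^{2/3}$. Their oriented triangles satisfy \eqref{eq:markov}. For them, being totally proper, vortex-free, and a carousel quiver are equivalent. By \cite{BMR}, they are mutation-acyclic only if they are acyclic. Their underlying tournaments are equidistributed, and $n!$ tournaments are transitive.
\end{proof}

For weights this large, total properness can also be derived from the theory of forks \cite{W} and the results of \cite{FN} on complete quivers. The work in Theorem~\ref{thm:main} is needed for missing arrows and small weights.

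\begin{remark}\label{rem:limits}
Some totally proper classes contain no carousel quiver. The class of $E_7^{(1,1)}$ is totally proper and not mutation-acyclic \cite[\S6]{N}. Its members are connected and mutation-finite with more than three vertices, so they contain no mutation-cyclic triangle.
\end{remark}

Finally, we apply Theorem~\ref{thm:compare} to gates that do not come from Definition~\ref{def:carousel}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given positive integers $a_1,\dots,a_m$ and $g$, it is NP-complete to decide whether some of the $a_i$ sum to $g$. Put $a_0=g+1$ and $L=2\max(a_0,\dots,a_m)$. For $F\subseteq\{0,\dots,m\}$, let $s_F=\sum_{i\in F}a_i-g$. Define a quiver $Q_F$ on the vertices $v,u_1,u_2,k_0,\dots,k_m$ as follows:
\begin{itemize}
\item $b_{u_1u_2}=2$, \ $b_{vu_1}=L^2(s_F-\frac12)$, \ $b_{vu_2}=L^2(s_F+\frac12)$;
\item for $i\in F$, there are arrows $u_1\to k_i$ and $u_2\to k_i$ of weight $L$, and an arrow $k_i\to v$ of weight $La_i$;
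\item for $i\notin F$, these three arrows are reversed.
\end{itemize}
The $k_i$ are pairwise nonadjacent. Mutation at $k_i$ toggles the membership of $i$ in $F$. The only possible chordless oriented cycles are the triangles on $v,u_j,k_i$. Let $\sigma_F$ be the cyclic order
\[
\bigl(v,\ \{k_i\}_{i\notin F},\ u_1,\ u_2,\ \{k_i\}_{i\in F}\bigr).
\]
If $s_F\ne0$, then $b_{vu_1}$ and $b_{vu_2}$ have the same sign. Reading around the circle from any vertex, we then meet its out-neighbors before its in-neighbors. So every vertex of $(Q_F,\sigma_F)$ is proper.

Our instance is $Q_{\{0\}}$, for which $s_F=1$. Its only oriented triangles are those on $v,u_j,k_0$. They have weights $L,La_0,x$ with $x\in\{L^2/2,3L^2/2\}$. They satisfy \eqref{eq:markov}, because
\[
x(L^2a_0-x)\ge\tfrac34L^4\ge L^2(1+a_0^2).
\]
We claim that $Q_{\{0\}}$ is totally proper if and only if no $s_F$ vanishes. Since $a_0>g$, this proves the theorem.

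If $s_F=0$, choose $i\in F$. In $Q_F$, the triangle $v\to u_2\to k_i\to v$ forms a vortex with $u_1$. So $Q_{\{0\}}$ is not totally proper.

Suppose that no $s_F$ vanishes. Proper mutations at the $k_i$ permute the wiggle classes $(Q_F,\sigma_F)$. Each $z\in\{v,u_1,u_2\}$ is joined to all other vertices of $Q_F$ by heavy arrows. Since $|b_{vu_j}|\ge L^2/2\ge La_i$, Lemma~\ref{lem:safe} shows that every oriented triangle through $z$ is safe at $z$. Thus $\In(z),\{z\},\Out(z)$ is a gate with $T=V$.

Tear $\sigma_F$ into a linear order with $\In(z)<z<\Out(z)$. As all vertices are proper, no arrow within $\In(z)$ or within $\Out(z)$ is descending. So this single gate is a gate system, and $\tilde H_{t_0}=(Q_F,\sigma_F)$.

Consider all the COQs $\tilde H_t$ with $M_t$ centered, for all $F$ and $z$, up to relabeling. If $M_t$ contains a module, then all neighboring clusters are centered by Lemma~\ref{lem:exit}. Otherwise $\tilde H_t$ is some $(Q_F,\sigma_F)$. Its mutations at the $k_i$ were treated above, and its mutation at $z\in\{v,u_1,u_2\}$ leads to a centered cluster for the gate at $z$. By Theorem~\ref{thm:compare}(c), our collection consists of proper COQs and is closed under proper mutation. Hence $Q_{\{0\}}$ is totally proper.
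\end{proof}

\end{document}
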